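\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{The exact exponent in the concentration of Laguerre and Jacobi ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eigenvalues of the Laguerre and Jacobi ensembles concentrate around the zeros of the corresponding orthogonal polynomials. We determine the exponent of this concentration, including its constant. Let $I$ be the least electrostatic energy needed to move the $k$th zero to a given point. We prove that the $k$th eigenvalue lies beyond that point with probability $e^{-\beta I+O(1+\sqrt I)}$. For every $\beta>0$, the error is uniform in the dimension, the index, the point, and all nonnegative parameters of the polynomials. Its order is optimal. For the largest distance between Laguerre eigenvalues and zeros, the same formula holds with no prefactor depending on the dimension.
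\end{abstract}

\section{Introduction}

The Laguerre and Jacobi ensembles describe the spectra of sample covariance matrices and of products of random projectors. Each is a gas of charges on a line, and Stieltjes showed that its ground state consists of the zeros of a Laguerre or Jacobi polynomial \cite{Sze}.

Dette, Imhof, and Nagel \cite{DI07,DN09} bounded the probability that some eigenvalue is far from the corresponding zero, and Huang and Harrow \cite{HH} improved their bounds. These bounds come from perturbing a tridiagonal matrix entry by entry, and they miss the true scale of the fluctuations when the dimension is large. Sharper results are known in particular regimes. For the largest eigenvalue, Ledoux and Rider \cite{LR} found the order of the exponent, and Baslingker, Basu, Bhattacharjee, and Krishnapur \cite{BBBK} found its constant in a range of moderate deviations. Baslingker \cite{Bas} treated the upper tail of the $k$th largest eigenvalue for fixed $k$, with a matching upper bound for $\beta=1$ and $\beta\ge2$. Wang and Zeng \cite{WZ} computed large deviation rates for extreme eigenvalues. Bourgade, Mody, and Pain \cite{BMP} proved optimal rigidity and Gaussian fluctuations for a fixed potential. Nikeghbali \cite{Nik} obtained precise asymptotics for counts in the limiting Airy and sine processes.

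Here we prove one non-asymptotic formula for every eigenvalue and every size of deviation. It covers the bulk, soft and hard edges, and the transitions between them. The proof pins one eigenvalue and shows that the mean force on it nearly equals the force at zero temperature.

Section \ref{s:r} states the results and compares them with those of Ref.~\cite{HH}. Section \ref{s:p} contains the proofs.

\section{Results}\label{s:r}

We use the normalizations of Ref.~\cite{HH}. Throughout, $n\ge1$ is the number of eigenvalues, $\beta>0$ is the Dyson index, and $C_\beta$ depends only on $\beta$.

\subsection{Laguerre ensemble}

\begin{definition}[Laguerre ensemble]
Let $b=\alpha-(n-1)\beta/2>0$. The eigenvalues $0<\lambda_1<\dots<\lambda_n$ have law proportional to $e^{-\beta H}\prod_i\mathrm d\lambda_i/\lambda_i$, where
\[
H(\lambda)=-\sum_{i<l}\ln(\lambda_l-\lambda_i)+\frac1\beta\sum_i\Big(\frac{\lambda_i}2-b\ln\lambda_i\Big).
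\]
\end{definition}

The minimizer $x_1<\dots<x_n$ of $H$ consists of the zeros of $L_n^{(2\alpha/\beta-n)}(x/\beta)$.

\begin{theorem}[Theorem 3 in Ref.~\cite{HH}]\label{t:HL}
With absolute constants $C_1,C_2>0$, every $\epsilon>0$ satisfies
\[
\Pr\big(\max_i|\lambda_i-x_i|>2\alpha\epsilon\big)\le C_1ne^{-C_2\alpha\epsilon\min\{\epsilon,1\}}.
\]
\end{theorem}

Define the cost of moving the $k$th zero to $x$, and the least cost of moving some zero by $\epsilon$:
\begin{equation}\label{e:I}
I_k(x):=\min_{\lambda:\,\lambda_k=x}H(\lambda)-\min H,\qquad I_*(\epsilon):=\min_{k,\pm}I_k(x_k\pm\epsilon).
\end{equation}
Outside the state space we set $I_k=\infty$.

\begin{theorem}\label{t:L}
Let $\alpha\ge\beta n/2$. For every $k$ and $x\ge x_k$,
\[
\big|\ln\Pr(\lambda_k>x)+\beta I_k(x)\big|\le C_\beta\big(1+\sqrt{I_k(x)}\big).
\]
The same holds for $\Pr(\lambda_k<x)$ if $0<x\le x_k$. For every $\epsilon>0$,
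\[
\big|\ln\Pr\big(\max_i|\lambda_i-x_i|>\epsilon\big)+\beta I_*(\epsilon)\big|\le C_\beta\big(1+\sqrt{I_*(\epsilon)}\big).
\]
\end{theorem}

Thus, for fixed $\beta$, the logarithm of the last probability is $-(1+o(1))\beta I_*(\epsilon)$ whenever the probability tends to zero, however $n,\alpha,\epsilon$ vary.

The order of the error cannot be improved. Take $\beta=2$ and $\alpha=n$. Translating all eigenvalues gives $\Pr(\lambda_1>x)=e^{-nx/2}$. Translating all zeros gives
\[
\beta I_1(x)\le nx/2-\sum_i\ln\big(1+(x-x_1)/x_i\big).
\]
Since $x_i=O(i^2/n)$ \cite[Theorem 6.31.3]{Sze}, the sum is $\Omega(\sqrt{nx})=\Omega(\sqrt{I_1(x)})$ for $1/n\ll x\le n$.

\subsection{Jacobi ensemble}

\begin{definition}[Jacobi ensemble]
Let $a,b>0$, $A=a/\beta$, and $B=b/\beta$. The eigenvalues $-1<\mu_1<\dots<\mu_n<1$ have law proportional to $e^{-\beta H}\prod_i\mathrm d\mu_i/(1-\mu_i^2)$, where
\[
H(\mu)=-\sum_{i<l}\ln(\mu_l-\mu_i)-\sum_i\big(A\ln(1-\mu_i)+B\ln(1+\mu_i)\big).
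\]
\end{definition}

The minimizer $y_1<\dots<y_n$ consists of the zeros of $P_n^{2A-1,2B-1}$. Define $I_k$ and $I_*$ by (\ref{e:I}) with this $H$ and these zeros, and let $N:=A+B+n-1$.

\begin{theorem}[Theorem 5 in Ref.~\cite{HH}]\label{t:HJ}
With absolute constants $C_1,C_2>0$, every $\epsilon>0$ satisfies
\[
\Pr\big(\max_i|\mu_i-y_i|>\epsilon\big)\le C_1ne^{-C_2(a+b)\epsilon^2}.
\]
\end{theorem}

Our main result is

\begin{theorem}\label{t:J}
Let $a,b\ge\beta/2$. For every $k$ and $y_k\le y<1$,
\begin{equation}\label{e:main}
\big|\ln\Pr(\mu_k>y)+\beta I_k(y)\big|\le C_\beta\big(1+\sqrt{I_k(y)}\big).
\end{equation}
The same holds for $\Pr(\mu_k<y)$ if $-1<y\le y_k$. If $I_*=I_*(\epsilon)$ is finite, then
\begin{equation}\label{e:max}
-C_\beta(1+\sqrt{I_*})\le\ln\Pr\big(\max_i|\mu_i-y_i|>\epsilon\big)+\beta I_*\le C_\beta(1+\sqrt{I_*})+\ln n.
\end{equation}
The term $\ln n$ can be omitted if the equilibrium support $[e_-,e_+]$ of Section \ref{s:eq} lies in $[-1,0]$ or in $[0,1]$.
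\end{theorem}

A standard Gaussian $Z$ satisfies $-\ln\Pr(Z>t)=t^2/2+O(1+t)$ for $t\ge0$. Hence the quantile coupling of $\mu_k$ with $Z$ satisfies
\[
\big|\operatorname{sgn}(\mu_k-y_k)\sqrt{2\beta I_k(\mu_k)}-Z\big|\le C_\beta\quad\text{almost surely},
\]
and likewise for $\lambda_k$. Inequalities of this form are known for the binomial distribution \cite{ZS}.

The functions $I_k$ are explicit. Let $\mathbf J$ be the $n\times n$ matrix of multiplication by the variable in the basis of orthonormal Jacobi polynomials of degrees $m=0,\dots,n-1$. Let $\mathbf D$ be diagonal with entries $(n-m)(A+B+(n+m-1)/2)$.

\begin{proposition}\label{p:f}
$(1-y^2)I_k'(y)$ is the $k$th largest eigenvalue of $\mathbf D^{1/2}(y-\mathbf J)\mathbf D^{1/2}$. In the Laguerre case, the same holds for $2\beta xI_k'(x)$, with the Laguerre matrix $\mathbf J$ and $\mathbf D=\operatorname{diag}(n,n-1,\dots,1)$.
\end{proposition}

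A crude estimate of this eigenvalue already gives

\begin{corollary}\label{c:1}
Under the hypotheses of Theorems \ref{t:L} and \ref{t:J}, for every $\epsilon>0$,
\begin{gather*}
\Pr\big(\max_i|\lambda_i-x_i|>2\alpha\epsilon\big)\le C_\beta e^{-\alpha\epsilon\min\{\epsilon,1\}/11},\\
\Pr\big(\max_i|\mu_i-y_i|>\epsilon\big)\le C_\beta ne^{-(a+b+\beta(n-1))\epsilon^2/3}.
\end{gather*}
\end{corollary}

Our hypotheses say that the parameters of the polynomials are nonnegative. They hold for all real, complex, and quaternionic Wishart and MANOVA matrices of full rank. Unlike Theorems \ref{t:HL} and \ref{t:HJ}, our results do not cover smaller parameters, and we do not track the dependence of $C_\beta$ on $\beta$. In general, (\ref{e:max}) identifies the exponent for the Jacobi maximum only when $I_*\gg\ln n$.

\section{Proofs}\label{s:p}

We work with the Jacobi ensemble and obtain the Laguerre ensemble as a limit. Constants in $O,\lesssim,\asymp$ depend only on $\beta$. Reflection exchanges $a$ with $b$ and $k$ with $n+1-k$, so every statement has a mirror image.

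The main tool is the loop equation \cite{Joh}. Testing it against functions of the Stieltjes transform is an idea from Ref.~\cite{BMP}. Our comparison function describes a gas cut in two by a wall, as in the work of Majumdar, Nadal, Scardicchio, and Vivo \cite{MNSV}.

\subsection{Pinned ensembles and the loop equation}

Fix $k$. Put $j=n+1-k$, $\sigma(z)=1-z^2$, $A'=A-\frac12\ge0$, and $B'=B-\frac12\ge0$. In the coordinates $\theta_i=\operatorname{artanh}\mu_i$, with $\partial_i=\partial/\partial\theta_i$, the density is proportional to $e^{-\beta H}$ and
\[
H=\sum_iU(\theta_i)-\sum_{i<l}\ln\sinh(\theta_l-\theta_i),\qquad U(\theta)=N\ln\cosh\theta+(A-B)\theta.
\]
This function is convex. By Pr\'ekopa's theorem, the density $\rho$ of $\theta_k$ is log-concave. Write $y=\tanh\theta$, $f(\theta)=-\beta^{-1}\ln\rho(\theta)$, and $I(\theta)=I_k(y)$.

We treat two ensembles with $\mu_k=y$ at once. The \emph{random} one is the conditional law. The \emph{frozen} one is the point mass at the constrained minimizer of $H$; for it, terms with a factor $1/\beta$ in the identities below are absent. In both,
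\begin{equation}\label{e:ibp}
\E(G\,\partial_iH)=\beta^{-1}\E\,\partial_iG\qquad(i\ne k).
\end{equation}
The \emph{force} is $c=c(y):=\E\,\partial_kH=\E\sum_iU'(\theta_i)$. It equals $f'(\theta)$ in the random ensemble and $I'(\theta)$ in the frozen one. It is continuous and nondecreasing.

Test functions $G$ depend on $(\theta_i)_{i\ne k}$. They are bounded, Lipschitz, and $C^1$ off a null set. The following is a variant of the asymmetric Brascamp--Lieb inequality \cite{MO}.

\begin{lemma}\label{l:cov}
$|\E\,G(\partial_kH-c)|\le\beta^{-1}\E\sum_{i\ne k}|\partial_iG|$.
\end{lemma}

\begin{proof}
The frozen case is trivial. In the random case, the left side is $\beta^{-1}|\frac{\mathrm d}{\mathrm d\theta}\E G|$. It therefore suffices to couple the ensembles pinned at $\theta$ and $\theta+\delta$ so that $0\le\theta_i'-\theta_i\le\delta$ for all $i$.

Start from a sample of the first ensemble and its translate by $\delta$. Run Gibbs samplers on both, using the quantile coupling at each update. Since $\sinh$ is log-concave on $(0,\infty)$, the law of one coordinate given the others is stochastically increasing in the others. Since $U$ is convex, translating all the others by $\delta$ moves it by at most $\delta$. So the inequalities persist, and any weak limit of the joint laws is the required coupling.
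\end{proof}

Define
\begin{gather*}
s(z)=\sum_i\frac1{z-\mu_i},\qquad S=s+\frac{A'}{z-1}+\frac{B'}{z+1},\qquad W=\sigma S,\\
g=\sum_i\frac{\sigma(\mu_i)}{(z-\mu_i)^2},\qquad\gamma=\sum_i\frac{\sigma(\mu_i)}{|z-\mu_i|^2},\\
\Delta_0=\big(B'-A'-(A'+B')z\big)^2-n(n+2A'+2B')\sigma(z),\qquad\Delta=\Delta_0-\frac{2c\,\sigma(z)}{z-y}.
\end{gather*}
The identity $\sigma(\mu)/(z-\mu)=\sigma(z)/(z-\mu)+z+\mu$ gives
\begin{gather}
W=\sum_i\frac{\sigma(\mu_i)}{z-\mu_i}-Nz+B-A-\sum_i\mu_i,\qquad W'=-g-N,\label{e:W}\\
-\sum_i\frac{\partial_iH}{z-\mu_i}=\frac\sigma2(s^2+s')+\big(B-A-(A+B)z\big)s+n(A+B)+\binom n2.\label{e:poly}
\end{gather}
In particular, $\im W=-(\gamma+N)\im z$. Completing the square in (\ref{e:poly}),
\[
W^2-\Delta=\sigma g-2\sigma\Big(\sum_{i\ne k}\frac{\partial_iH}{z-\mu_i}+\frac{\partial_kH-c}{z-y}\Big).
\]
By (\ref{e:ibp}), we obtain the loop equation
\begin{equation}\label{e:mean}
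\E W^2=\Delta+\Big(1-\frac2\beta\Big)\sigma\,\E g+\frac{2\sigma(z)\sigma(y)}{\beta(z-y)^2}.
\end{equation}

We also need a version with a test function. Suppose that on the support of $G$, every particle is at distance at least $D$ from $z$. Let $V^2=\Delta(z)$ and put
\[
w=\frac{DW}{|\sigma(z)|},\quad v=\frac{DV}{|\sigma(z)|},\quad m=\frac{D^2\gamma}{|\sigma(z)|},\quad\|\nabla G\|=\frac D{|\sigma(z)|}\sum_{i\ne k}|\partial_iG|.
\]
Then (\ref{e:ibp}) and Lemma \ref{l:cov} give
\begin{equation}\label{e:loop}
|\E\,G(w^2-v^2)|\lesssim\E\big(m|G|+\|\nabla G\|\big).
\end{equation}
Note that $\|\nabla w\|\le m$, and that $m\le|\im w|$ when $D=\im z$.

\begin{lemma}\label{l:loc}
\begin{enumerate}
\item[(a)] If $|w+v|\gtrsim1+m$ for every configuration, then $\E|w-v|^2\lesssim1$.
\item[(b)] Let $D=\im z$ and $\zeta=\min_\pm|w\pm v|$. If $|v|$ exceeds a large constant, then $\E\zeta^2\lesssim|\im v|/|v|+|v|^{-2}$.
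\item[(c)] Let $|z|\le3$ and $D=\operatorname{dist}(z,[-1,1])>0$. If $z$ is real or $0\le\arg(z-1)\le3\pi/4$, then $m\lesssim|w|$. If $z$ is real, then $\Delta(z)\ge-O(1)$ and $\E|W|\lesssim1+\Delta(z)_+^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $G=\overline{(w-v)}/(w+v)$, (\ref{e:loop}) gives $\E|w-v|^2\lesssim1+\E|w-v|$.

(b) Take $G=\overline{(w^2-v^2)}/(|w|^2+|v|^2)$. Since $m\le|\im v|+\zeta$, we get
\[
\E\zeta^2\lesssim\E(|\im v|+\zeta)(1+\zeta)/|v|,
\]
which implies the claim.

(c) The terms of $S$ lie in a sector of opening at most $3\pi/4$, so $|S|\gtrsim\sum_i|z-\mu_i|^{-1}$. Since $|\sigma(z)|\ge D$, we have $\sigma(\mu_i)/|z-\mu_i|\lesssim|\sigma(z)|/D$. Hence $\gamma\lesssim|W|/D$. For real $z$, (\ref{e:mean}) now gives $|\E W^2-\Delta|\lesssim\E|W|$.
\end{proof}

\subsection{The equilibrium count}\label{s:eq}

We have $\Delta_0=N^2(z-e_-)(z-e_+)$ with $-1\le e_-<e_+\le1$. By residues, the equilibrium density $(-\Delta_0)^{1/2}/(\pi\sigma)$ on $[e_-,e_+]$ has mass $n$. For $c\ge0$, let
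\[
\nu(y,c)=\frac1\pi\int_y^1\Big(\frac{2c}{\sigma(x)(x-y)}-\frac{\Delta_0(x)}{\sigma(x)^2}\Big)_+^{1/2}\dd x,\qquad\psi(y,c)=\nu(y,c)-\nu(y,0).
\]
We will show that both forces nearly solve $\nu(y,c)=j$. Comparing integrands gives
\begin{equation}\label{e:scale}
\psi(y,\lambda c)\ge\sqrt\lambda\,\psi(y,c)\qquad(\lambda\ge1).
\end{equation}
The integrand of $\psi$ is at most a constant times
\begin{equation}\label{e:int}
\min\Big\{\Big(\frac c{\sigma(x)(x-y)}\Big)^{1/2},\ \frac c{(x-y)|\Delta_0(x)|^{1/2}}\Big\}.
\end{equation}
It is comparable to (\ref{e:int}) where $\Delta_0(x)\le c\sigma(x)/(x-y)$.

Define $\bar y=\tanh\bar\theta$ by $\nu(\bar y,0)=j-\frac12$. Put $u_\pm=|e_\pm-\bar y|$ and $u=\min\{u_+,u_-\}$. From now on $y\ge\bar y$, and
\begin{gather*}
d=y-\bar y,\qquad Q=N\sqrt{(u_-+d)(u_++d)},\qquad\Lambda=\frac{Qd}{\sigma(y)},\qquad\kappa=j-\tfrac12-\nu(y,0),\\
q=Q(\bar y),\qquad Q_1=Q(1),\qquad M=\frac{uq}{\sigma(\bar y)},\qquad\sigma_*=(1+y)(1-\bar y).
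\end{gather*}
The functions $Q,\Lambda,\kappa$ are nondecreasing, and $\sigma_*\ge\max\{\sigma(y),2d\}$. On $|z-y|\le2d$ we have $|\Delta_0|\lesssim Q^2$ and $|\Delta_0'|\lesssim Q^2/d$. Also,
\begin{equation}\label{e:Q}
Q(x)^2\le Q(y)^2\,\frac{1+x}{1+y}\qquad(\bar y\le x\le y).
\end{equation}

\begin{lemma}\label{l:geo}
\begin{enumerate}
\item[(a)] $\kappa\le Qd/\sigma_*\le Q$, and $\kappa\asymp Qd/\sigma_*$ if $y\le e_+$. In general, $\kappa\asymp\min\{\Lambda,j\}$.
\item[(b)] $q\ge M\asymp\min\{j,k\}$.
\item[(c)] If $\Lambda\lesssim M$, then $\sigma\asymp\sigma(\bar y)$ on $[\bar y,y]$, $Q\asymp q$, and $\kappa\asymp\Lambda\asymp q(\theta-\bar\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $[\bar y,y]$ the density is at most $Q/(\pi\sqrt{\sigma_*\sigma(x)})$, and $\sigma(x)\ge\sigma_*(x-\bar y)(y-x)/d^2$. Integration gives the upper bound. If $y\le e_+$, then $-\Delta_0\asymp Q^2$ and $\sigma\le\sigma_*$ on the middle half of $[\bar y,y]$, which gives the lower bound. Thus $\kappa\asymp\Lambda$ for $d\le u_+/2$, while $\kappa(\bar y+u_+/2)\asymp\kappa(e_+)\asymp j$.

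(b) By (a) and its mirror image, both intervals of length $u$ adjacent to $\bar y$ have mass comparable to $M$. One of them reaches an edge, and the masses on the two sides of $\bar y$ are $j-\frac12$ and $k-\frac12$. Finally, $u\le\sigma(\bar y)$.

(c) By (\ref{e:Q}) and $M\le q$,
\[
\Big(\frac d{1+y}+\frac d{1-y}\Big)\Big(\frac{1+y}{1+\bar y}\Big)^{1/2}\lesssim1.
\]
Hence $1\pm y\asymp1\pm\bar y$. Then $\Lambda\lesssim M$ gives $d\lesssim u$, and the rest follows.
\end{proof}

Next we choose the square root of $\Delta$. Let $c\ge0$. The cubic $P=(z-y)\Delta$ is nonpositive at $\max\{y,e_+\}$ and positive on $(1,\infty)$. So its largest real root $e_0$ lies in $[\max\{y,e_+\},1]$. The three roots add up to $y+e_-+e_+-2c/N^2$, so the other two have sum less than $2y$. Since $P(y)\le0$, neither is a real number greater than $y$. Therefore $\Pi=P/(z-e_0)$ has argument in $(0,\pi)$ on the quadrant $\re z\ge y$, $\im z>0$. There we set
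\begin{equation}\label{e:V}
V=-\sqrt\Pi\,\sqrt{\frac{z-e_0}{z-y}},\qquad\text{so that}\quad\im V<0.
\end{equation}
On the upper side of $(y,e_0)$ we have $V=-i\sqrt{-\Delta}$. The residue of $V/\sigma$ at $1$ is $A'$, as is that of $S$.

\subsection{Counting with bounded error}

\begin{proposition}\label{p:1}
If $c=c(y)\ge0$, then $\nu(y,c)=j+O(1)$, that is, $\psi(y,c)=\kappa+O(1)$.
\end{proposition}

\begin{proof}
Let $h=1-y$. Let $\Gamma_1$ be the segment from $y$ to $y+ih$, and $\Gamma_2$ the segment from $y+ih$ to $1+h$. Write $\widehat W=\E W$. Along $\Gamma_1\cup\Gamma_2$, we have $\im\int S=-\pi(j-\frac12+A')$. Deforming the path to the real axis gives $\im\int V/\sigma=-\pi(\nu+A')$. So it suffices to prove that
\begin{equation}\label{e:goal}
\im\int_{\Gamma_1\cup\Gamma_2}\frac{\widehat W-V}\sigma\dd z=O(1).
\end{equation}
Take $D=\operatorname{dist}(z,[-1,1])$. On $\Gamma_1$ write $z=y+i\eta$, so that $D=\eta$. Let $r_0=1-|y|$.

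\emph{Step 1: the local law.} We verify the hypothesis of Lemma \ref{l:loc}(a) along the path.

On $\Gamma_2$, the arguments of $-W$ and $-V$ lie in $[0,7\pi/8]$, by $W=\sigma S$ and (\ref{e:V}). The pinned particle gives $|w|\gtrsim1$. By Lemma \ref{l:loc}(c), $|w+v|\gtrsim|w|\gtrsim1+m$.

On $\Gamma_1$ with $\eta\le Kr_0$, where $K$ is a constant, we have $|\sigma(z)|\asymp\sigma(y)$. The pinned particle gives $|w+v|\ge m\gtrsim1$.

The range $Kr_0\le\eta\le h$ occurs only if $y<0$. Lemma \ref{l:loc}(c) at $z=-1-r_0$ gives $c\lesssim1+N^2r_0(r_0+|y-e_+|)$. The last term is at least $q^2\gtrsim1$. In this range
\[
|\Delta_0|\asymp N^2\eta(\eta+|y-e_+|),\qquad\pi/2\le\arg\Delta_0\le3\pi/2,\qquad|\Delta-\Delta_0|\lesssim c.
\]
For large $K$, it follows that
\begin{equation}\label{e:far}
|\im v|\asymp|v|\asymp N\sqrt{\eta(\eta+|y-e_+|)}\gtrsim1,
\end{equation}
and again $|w+v|\gtrsim1+m$.

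Thus $\E|w-v|^2\lesssim1$ on the whole path. Since $D\asymp h$ on $\Gamma_2$, that segment contributes $O(1)$ to (\ref{e:goal}).

\emph{Step 2: growth.} On $\Gamma_1$ let $\hat n(\eta)=\eta|\E S|=|v|+O(1)$. Since $\E S$ is the Stieltjes transform of a positive measure with a unit atom at $y$, the function $\hat n$ is nondecreasing and $\hat n(0^+)=1$. We claim that
\begin{equation}\label{e:grow}
|v(\eta)|\lesssim(\eta/\eta')^{1/2}\hat n(\eta')\qquad(0<\eta\le\eta'\le h).
\end{equation}
Below height $Kr_0$ we have $|v|^2\asymp\eta|P|/\sigma(y)^2$, and the maximum modulus of a cubic on $[0,\eta']$ is comparable to that on $[\eta'/2,\eta']$. Above that height, (\ref{e:far}) applies. Combining the two ranges proves (\ref{e:grow}).

Let $\eta_0$ be the first height at which $\hat n$ reaches a large constant, or $h$ if there is none. Below $\eta_0$, the contribution of $V$ is $O(1)$ by (\ref{e:grow}). So is that of $\widehat W$: the estimate $\arctan(1/t)=(t+O(1))/(1+t^2)$ gives
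\[
\int_0^{\eta_0}\re\E S\dd\eta=O(\hat n(\eta_0)).
\]
Above $\eta_0$, (\ref{e:grow}) gives $\hat n(\eta)\gtrsim(\eta/\eta_0)^{1/2}$.

\emph{Step 3: cancellation.} Let $\eta\ge\eta_0$. Use (\ref{e:mean}), Step 1, $\sigma(y)\le|\sigma(z)|$, and $|\E g|\le|\widehat W|/\eta$ to get
\[
\frac{\widehat W-V}\sigma=\Big(\frac12-\frac1\beta\Big)\frac{\E g}{\widehat W}+O\Big(\frac1{\eta\hat n}\Big).
\]
The error has bounded integral. By (\ref{e:W}), $\E g/\widehat W=-\widehat W'/\widehat W-N/\widehat W$. The integral of the first term has imaginary part at most $\pi$ in absolute value, because $\im\widehat W<0$. The second term maps the upper half-plane to the lower one and is asymptotic to $1/z$. It is therefore the Stieltjes transform of a probability measure, and the same bound applies. This proves (\ref{e:goal}).
\end{proof}

\begin{lemma}\label{l:up}
If $\Lambda\ge1$, then $c\lesssim\kappa Q/\ln(2+u/d)$.
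\end{lemma}

\begin{proof}
Assume $c>0$. Then $\psi(y,c)\lesssim\kappa$. By Lemma \ref{l:geo}(a), we can choose $r\asymp\kappa\sigma(y)/Q$ with $r\le\min\{d,(1-y)/2\}$. If $c/(\kappa Q)$ is large, integrating (\ref{e:int}) over $[y,y+r]$ gives $\psi\gtrsim\sqrt{cr/\sigma(y)}\asymp\sqrt{c\kappa/Q}$. Hence $c\lesssim\kappa Q$.

If $d\le u/8$, then $-\Delta_0\asymp Q^2$ on $[y+d,y+u/4]$, and the second term in (\ref{e:int}) is the smaller up to a constant. So $\psi\gtrsim(c/Q)\ln(u/4d)$, which supplies the logarithm.
\end{proof}

\subsection{Counting detached eigenvalues}

When $\Lambda\gg j$, the top $j$ eigenvalues form a separate cluster, and a bounded error in the count is too large. We first treat a cluster very near the endpoint $1$. Let
\[
c_\infty=j(j+2A'),\qquad\theta_*=\max\{\bar\theta,0\},\qquad p=\min\{2,2\beta\}.
\]

\begin{lemma}\label{l:wall}
For $\theta\ge\theta_*$, we have $0\le c_\infty-c\lesssim jQ_1^2e^{-p(\theta-\theta_*)}$. Moreover, $\nu(y,c(y))\to j$ as $y\to1$.
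\end{lemma}

\begin{proof}
Put $T_i=\sum_{l\ge k}(\coth(\theta_l-\theta_i)-1)$ for $i<k$. Since $c=\E\sum_{l\ge k}\partial_lH$,
\begin{equation}\label{e:cinf}
c_\infty-c=\E\Big(N\sum_{l\ge k}(1-\mu_l)+\sum_{i<k}T_i\Big)\ge0.
\end{equation}
Let $\ell=1-\bar y\asymp e^{-2\theta_*}$. From $\Delta_0'(1)\ge2nN$ we get $nN\ell\le Q_1^2$. So the first sum in (\ref{e:cinf}) obeys the claimed bound.

Let $\varphi(t)=\min\{e^{2(t-\theta_*)},e^{p(t-\theta_*)}\}$ and $\varphi_i=\varphi(\theta_i)$. Since $\ln\varphi$ is $2$-Lipschitz,
\[
(\varphi_i-\varphi_l)\coth(\theta_i-\theta_l)\le\varphi_i+\varphi_l.
\]
Summing (\ref{e:ibp}) over $i<k$ with $G=\varphi_i$ therefore gives
\[
\E\sum_{i<k}\varphi_i(2A+2j+T_i)\le\E\sum_{i<k}\big(N(1-\mu_i)\varphi_i+\varphi'(\theta_i)/\beta\big).
\]
The terms $N(1-\mu_i)\varphi_i$ add up to $O(nN\ell)$. If $\theta_i>\theta_*$, then $\varphi'(\theta_i)/\beta\le2\varphi_i$ is absorbed on the left, because $2A+2j\ge3$. The remaining terms add up to $O(\ell\,s(1+\ell))=O(|W(1+\ell)|)$.

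We have $j+A'\lesssim Q_1$, so $c\le c_\infty\lesssim Q_1^2$ and $\Delta(1+\ell)\lesssim Q_1^2$. Lemma \ref{l:loc}(c) gives $\E|W(1+\ell)|\lesssim Q_1$. Hence
\[
\E\sum_{i<k}\varphi_i(1+T_i)\lesssim Q_1^2.
\]
If $\theta_i\le\theta-1$, then $T_i\lesssim j\varphi_i/\varphi(\theta)$. Otherwise $T_i\lesssim T_i\varphi_i/\varphi(\theta)$. This proves the first claim.

Substituting $1-x=(1-y)t$, we find that $\nu(y,c(y))$ tends to
\[
\frac1\pi\int_0^1\Big(\frac{c_\infty}{t(1-t)}-\frac{A'^2}{t^2}\Big)_+^{1/2}\dd t=\sqrt{A'^2+c_\infty}-A'=j.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:2}
There are constants $R_0,Q_0$ such that if $R:=\Lambda/j\ge R_0$ and $Q_1\ge Q_0$, then $c>0$ and
\[
|\nu(y,c)-j|\le\min\big\{1/4,\ O(R^{-1/2}+Q_1^{-1}\mathbf1_{1-y\le d})\big\}.
\]
\end{proposition}

\begin{proof}
Assume $c\ge0$ until the last step. By Lemmas \ref{l:geo} and \ref{l:up}, $\kappa\asymp j$ and $c\lesssim jQ\lesssim Q^2$.

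\emph{Step 1: $V$ is almost constant on an annulus.} We first show that $V_0^2:=\Delta_0(y)+4cy\asymp Q^2$.

If $d\ge2u_+$, then $Q^2/3\le\Delta_0(y)\le Q^2$. If also $y<0$, then $d\le\sigma(y)$ gives $c\lesssim jQ\le Q^2/R$. The claim follows.

If $d<2u_+$, Lemma \ref{l:geo}(a) at $\min\{y,e_+\}$ gives $\kappa\gtrsim Qd/\sigma_*$. Hence $1-y\lesssim(1-\bar y)/R$. Thus $y\ge1/2$, $\kappa\asymp Q\asymp Q_1$, and $\Delta_0(y)\ge-O(Q^2/R)$. By (\ref{e:int}), $\psi\lesssim\sqrt c$. Since $Q_0$ is large, Proposition \ref{p:1} gives
\begin{equation}\label{e:hard}
c\gtrsim Q^2,
\end{equation}
and the claim follows again.

Choose $r\in\{d/\sqrt R,\,8d/\sqrt R\}$ with $1-y\notin(r/4,2r)$. We have
\[
\Delta=\Delta_0(z)+2c(z+y)-\frac{2c\sigma(y)}{z-y},\qquad c\sigma(y)\lesssim\frac{Q^2d}R.
\]
So $V$ extends analytically to $r/4\le|z-y|\le2r$, where $V=-V_0(1+O(r/d))$ with $V_0>0$. On the annulus $\mathcal A=\{r/2\le|z-y|\le1.6r\}$, it follows that $|\im V|\lesssim Q|\im z|/d$. There $|\sigma|\asymp\sigma_r:=(1+y)(1-y+r)$. The number $\mathcal N=rQ/\sigma_r$ is large, since
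\[
\mathcal N^{-1}\lesssim R^{-1/2}+Q_1^{-1}\mathbf1_{1-y\le d}.
\]
Let $\mathcal C$ be the circle $|z-y|=r$. By Rouch\'e's theorem, $e_0$ is the only root of $P$ inside it. Let $J\ge1$ be the number of particles inside, and let $A''=A'\mathbf1_{1-y<r}$. Then
\begin{equation}\label{e:res}
\frac1{2\pi i}\oint_{\mathcal C}\frac V\sigma=\nu+A'',\qquad\frac1{2\pi i}\oint_{\mathcal C}\frac W\sigma=J+A''.
\end{equation}

\emph{Step 2: the annulus is usually empty.} Let $\eta=\min\{r/10,\sqrt{\delta rd/\mathcal N}\}$, with $\delta$ a small constant. Take $z=x+i\eta$ and $D=\eta$, where $r/2\le|x-y|\le3r/2$. Then $|v|\asymp\mathcal N\eta/r$ is large and $|\im v|\lesssim\delta$.

A particle in $\mathcal A$ within $\eta$ of $x$ forces $|\im w|\gtrsim1$, hence $\zeta\gtrsim1$. Apply Lemma \ref{l:loc}(b) and a union bound over $O(r/\eta)$ points $x$. The probability that some particle is within $r/2$ of $\mathcal C$ is
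\[
O\big(r/d+(r/\eta)^3\mathcal N^{-2}\big)=O\big(r/d+\mathcal N^{-2}+\delta^{-3/2}(r/d)^{3/2}\big).
\]
This is less than $1/4$ for large $R_0,Q_0$.

\emph{Step 3: $\nu$ is almost an integer.} Put $z_*=y+ir$ and $D=r/4$. By Lemma \ref{l:loc}(b),
\[
\E\zeta(z_*)^2\lesssim1,\qquad\E m(z_*)\lesssim1+\mathcal Nr/d.
\]
For a sign $\iota$, let $\chi$ be the product of two Lipschitz cutoffs with values in $[0,1]$. The first is a function of the distance from $\mathcal C$ to the nearest particle; it vanishes below $r/4$ and equals $1$ above $r/2$. The second is a function of $|W(z_*)-\iota V(z_*)|/Q$; it equals $1$ below $\delta$ and vanishes above $2\delta$. Then $\|\nabla\chi\|\lesssim1$. By Step 2 and Chebyshev's inequality, $\E\chi\ge1/4$ for one choice of $\iota$.

On the support of $\chi$, every $z\in\mathcal C$ satisfies $\gamma(z)\lesssim\gamma(z_*)$. By (\ref{e:W}),
\[
|W(z)-W(z_*)|\lesssim|\im W(z_*)|\lesssim(\delta+r/d)Q.
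\]
Hence $|w+\iota v|\asymp\mathcal N$ on $\mathcal C$.

Let $X=J+A''-\iota(\nu+A'')$, which is locally constant on the support of $\chi$. Apply (\ref{e:loop}) with $G=\chi\operatorname{sgn}(X)/(w+\iota v)$. For $z\in\mathcal C$, this gives
\[
|\E\,\chi\operatorname{sgn}(X)(w-\iota v)|\lesssim\frac{1+\E m(z_*)}{\mathcal N}\lesssim\frac1{\mathcal N}+\frac rd.
\]
Integrating around $\mathcal C$ and using (\ref{e:res}), we get $\E\chi|X|\lesssim\mathcal N^{-1}+r/d$. If $\iota=-1$, then $X\ge1$, a contradiction. So $\iota=1$, and $\nu$ is within $O(\mathcal N^{-1}+r/d)\le1/4$ of an integer.

\emph{Step 4: the integer is $j$.} The set where $R\ge R_0$ and $c\ge0$ is an interval ending at $1$. On it, $\nu(y,c(y))$ is continuous, and it tends to $j$ by Lemma \ref{l:wall}. So the integer is always $j$. Since $\nu(y,0)\le j-\frac12$, the force does not vanish on this interval. By continuity of $c$, the interval is all of $\{R\ge R_0\}$.
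\end{proof}

\subsection{Jacobi ensemble: Proof of Theorem \ref{t:J}}

We first compare the two forces.

\begin{lemma}\label{l:force}
There is a constant $K$ such that for $\Lambda\ge K$, both forces satisfy
\begin{equation}\label{e:size}
c\asymp\frac{\kappa Q}{\ln(2+u/d)}.
\end{equation}
In this range,
\begin{equation}\label{e:diff}
|f'-I'|\lesssim\frac{I'}{\sqrt{\kappa\Lambda}}+\mathbf1_{\mathcal Z}\min\{1,Q_1^3e^{-p(\theta-\theta_*)}\},
\end{equation}
where $\mathcal Z=\{\Lambda\ge\max\{K,R_0j\},\ 1-y\le d\}$. On $\mathcal Z$ we have $\theta\ge\theta_*$ and $I'\gtrsim Q_1$.
\end{lemma}

\begin{proof}
The last sentence follows from (\ref{e:size}), since $d\ge(1-\bar y)/2$ on $\mathcal Z$.

Suppose that $Q_1<Q_0$. Then $j\lesssim1$, $c_\infty\asymp1$, and $\Lambda\lesssim(1-\bar y)/(1-y)$. For large $K$, all claims follow from Lemma \ref{l:wall}.

Now let $Q_1\ge Q_0$. If $K\le\Lambda\le R_0j$, then $\kappa\asymp\Lambda$ is large, and Proposition \ref{p:1} shows that $c\ne0$. Together with Proposition \ref{p:2}, this gives $c>0$ and $\psi(y,c)\asymp\kappa$ whenever $\Lambda\ge K$.

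By (\ref{e:scale}), the relative difference between the two forces is at most a constant times the difference between their counts divided by $\kappa$. This is $O(1/\kappa)$ when $\Lambda\le R_0j$. Otherwise it is $O((j\Lambda)^{-1/2}+\mathbf1_{\mathcal Z}/(jQ_1))$. Since $c\lesssim jQ_1$, combining this with Lemma \ref{l:wall} proves (\ref{e:diff}).

By Lemma \ref{l:up}, only the lower bound in (\ref{e:size}) remains. There are three cases.

\emph{Case $\Lambda\le R_0j$.} Here $d/\sigma(y)\asymp\kappa/Q\le1$. Choose $r\asymp d$ with $r\le\min\{d,(1-y)/2\}$. Use the first term of (\ref{e:int}) on $[y,y+r]$ and the second beyond it:
\[
\kappa\lesssim\psi\lesssim\sqrt{\frac{c\kappa}Q}+\frac cN\int_r^\infty\frac{\mathrm dt}{t\sqrt{(u_-+d+t)|t+d-u_+|}}\lesssim\sqrt{\frac{c\kappa}Q}+\frac cQ\ln\Big(2+\frac ud\Big).
\]
This gives the bound.

\emph{Case $\Lambda>R_0j$ and $d<2u_+$.} Use (\ref{e:hard}) and $\kappa\le Q$.

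\emph{Case $d\ge2u_+$.} We may assume that $c/Q^2$ is small. Since $\Delta_0\ge Q^2/3$ on $[y,1]$, we have $e_0-y=2c\sigma(e_0)/\Delta_0(e_0)\lesssim c\sigma(y)/Q^2$. So $\kappa\lesssim\psi\lesssim\sqrt{c(e_0-y)/\sigma(y)}\lesssim c/Q$.
\end{proof}

\begin{proof}[Proof of Eq.~(\ref{e:main})]
\emph{The density.} Consider the interval around $\bar\theta$ that ends where $\Lambda=K$ and at the corresponding point on the left. By Lemmas \ref{l:geo}(c) and \ref{l:force}, it has length $O(1/q)$, both forces are $O(q)$ on it, and both change sign in it. Hence $I=O(1)$ and $f=f(\bar\theta)+O(1)$ there.

To the right of this interval, (\ref{e:size}) and (\ref{e:Q}) give
\[
I\lesssim1+\kappa\int_{\bar y}^y\frac{Q(x)}{\sigma(x)}\dd x\lesssim\kappa\Lambda.
\]
So the first term in (\ref{e:diff}) has integral $O(\sqrt{1+I})$. Let $\Theta$ be the $\theta$-length of the part of $\mathcal Z$ to the left of $\theta$. The second term has integral
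\[
O\big(\min\{\Theta,\ln(2+Q_1)\}\big)=O\big(\sqrt{\Theta Q_1}\big)=O(\sqrt I).
\]
With the mirror image, we obtain for all $\theta$
\begin{equation}\label{e:dens}
f(\theta)-f(\bar\theta)=I(\theta)+O\big(1+\sqrt{I(\theta)}\big).
\end{equation}

\emph{The width.} Let $L=\ln(3+M)$ and $\omega=\sqrt L/q\lesssim1$. Define $\theta_+$ by $\Lambda=K\sqrt L$, and $\theta_-$ in the same way on the left. At $\theta_+$, Lemma \ref{l:geo}(c) gives $\kappa\asymp\sqrt L$ and $u/d\asymp M/\sqrt L$. By (\ref{e:size}),
\begin{equation}\label{e:width}
|\theta_\pm-\bar\theta|\asymp\omega,\qquad\pm c(\theta_\pm)\asymp1/\omega.
\end{equation}
Thus $I=O(1)$ on $[\theta_-,\theta_+]$. Convexity of $f$ and $\int\rho=1$ give $\rho(\bar\theta)\gtrsim1/\omega$.

\emph{The tail.} By monotonicity of the tail, it suffices to treat $\theta\ge\theta_+$. Log-concavity gives $\Pr(\theta_k>\theta)\le\rho(\theta)/\rho(\theta_+)$. With (\ref{e:dens}), this is the upper bound.

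For the lower bound, put $t=\min\{1,\theta-\bar\theta\}\gtrsim\omega$. Since $d=\sinh(\theta-\bar\theta)/(\cosh\theta\cosh\bar\theta)$, each of $d,\sigma,Q,\Lambda,\kappa$ changes by a bounded factor over $[\theta-t/2,\theta+t]$. If $\theta-t/2\ge\theta_+$, then (\ref{e:size}) gives
\[
I'(\theta+t)\lesssim I'(\theta-t/2)\le2I(\theta)/t.
\]
Otherwise $I'(\theta+t)\lesssim I'(\theta_+)\lesssim1/t$. In both cases, $\delta=t/(1+I(\theta))$ satisfies $I(\theta+\delta)\le I(\theta)+O(1)$. Hence
\[
\Pr(\theta_k>\theta)\ge\delta\rho(\theta+\delta)\ge e^{-\beta I(\theta)-O(1+\sqrt{I(\theta)})}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Eq.~(\ref{e:max})]
The probability lies between the largest of the $2n$ one-sided tails and their sum. This proves (\ref{e:max}).

To remove $\ln n$, we may assume $e_+\le0$. The width of $\mu_k$ is $\omega_k:=\sigma(\bar y)\omega=u\sqrt L/M$. Since $M\asymp Nu^{3/2}(e_+-e_-)^{1/2}/\sigma(\bar y)$,
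\[
\omega_k\asymp\sqrt L\,M^{-1/3}\sigma(\bar y)^{2/3}\big(N^2(e_+-e_-)\big)^{-1/3}.
\]
Here $\sigma(\bar y)$ increases with $k$. By Lemma \ref{l:geo}(b), $\omega_k\lesssim\hat k^{-1/4}\omega_n$, where $\hat k=\min\{k,n+1-k\}$.

The function $I_k$ is also convex in $y$. By (\ref{e:width}), which holds for any larger constant $K$ as well, there is a constant $\delta>0$ such that
\[
I_k(y_k\pm\epsilon)\ge\delta\epsilon/\omega_k-O(1),\qquad I_k(y_k\pm\delta\omega_k)=O(1).
\]
If $\epsilon\le\delta\omega_n$, then $I_*=O(1)$ and there is nothing to prove. Otherwise $1+I_k(y_k\pm\epsilon)\gtrsim\hat k^{1/4}$. So for a large constant $C$, the tails with $\hat k\ge C(1+I_*)^4$ add up to $O(e^{-\beta I_*})$. There are $O((1+I_*)^4)$ other tails, and the logarithm of this number is $O(1+\sqrt{I_*})$.
\end{proof}

\subsection{Laguerre ensemble: Proof of Theorem \ref{t:L}}

Fix $n$, $\beta$, and $b=\alpha-(n-1)\beta/2\ge\beta/2$. In the Jacobi ensemble, put $\lambda_i=a(1+\mu_i)$ and let $a\to\infty$. Up to an additive constant, $H$ converges locally uniformly to the Laguerre energy and is bounded below by it. Hence the zeros and the functions $I_k$ converge. The laws converge in total variation by dominated convergence. For large $a$ we have $e_+<0$. The constants in Theorem \ref{t:J} do not depend on $a$, so its estimates pass to the limit, without the term $\ln n$. \qed

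\appendix

\section{Proofs of Proposition \ref{p:f} and Corollary \ref{c:1}}

The argument is the classical one of Heine and Stieltjes \cite[Section 6.8]{Sze}. Let $(z-y)F(z)$ be the monic polynomial whose zeros form the frozen configuration, and let $c=(1-y^2)I_k'(y)$. By (\ref{e:poly}),
\[
\Big(\frac\sigma2\frac{\mathrm d^2}{\mathrm dz^2}+\big(B-A-(A+B)z\big)\frac{\mathrm d}{\mathrm dz}+n(A+B)+\binom n2\Big)\big((z-y)F\big)=-cF.
\]
The operator on the left multiplies the Jacobi polynomial of degree $m<n$ by the corresponding entry of $\mathbf D$, and annihilates the one of degree $n$. So the coefficient vector of $F$ is an eigenvector of $\mathbf D(y-\mathbf J)$ with eigenvalue $c$.

This matrix is similar to the irreducible symmetric tridiagonal matrix $\mathbf D^{1/2}(y-\mathbf J)\mathbf D^{1/2}$. Its eigenvalues are thus simple, and the rank of $c$ among them does not depend on $y$. At $y=y_k$ we have $c=0$, and exactly $k-1$ eigenvalues are positive by Sylvester's law of inertia. This proves the Jacobi formula. The Laguerre formula follows by letting $a\to\infty$ as above.

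The entries of $\mathbf D$ are at least $N$. The min-max principle gives $|c|\ge N|y-y_k|$, hence
\[
\beta I_k(y)\ge\big(a+b+\beta(n-1)\big)(y-y_k)^2/2.
\]
In the Laguerre case, the same argument gives $\beta I_k(x)\ge(x-x_k)^2/(4\max\{x,x_k\})$. Gershgorin's theorem gives $x_n\le8\alpha$, so $\beta I_*(2\alpha\epsilon)\ge\alpha\epsilon\min\{\epsilon,1\}/10$. Theorems \ref{t:L} and \ref{t:J} now imply Corollary \ref{c:1}. \qed

\end{document}
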